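\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\so}{{\scriptscriptstyle \rm I}}
\newcommand{\st}{{\scriptscriptstyle \rm I\hspace{-1pt}I}}
\newcommand{\sth}{{\scriptscriptstyle \rm I\hspace{-1pt}I\hspace{-1pt}I}}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\by}{\bar y}
\newcommand{\oK}{\overline{K}}
\newcommand{\rvec}{|0\rangle}
\newcommand{\lvec}{\langle 0|}

\begin{document}

\begin{center}
{\LARGE\bf Scalar product of modified Bethe vectors\\[4pt] by two changes of the twist}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

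\vspace{4mm}

\begin{abstract}
We give a short proof of the Belliard--Slavnov--Vallet formula for the scalar product of modified Bethe vectors
in the twisted XXX chain, valid for any highest weight representation. The modified creation operator, the modified
annihilation operator and the ordinary creation operator belong to one family, and a binomial formula converts
the Bethe vectors of one member of this family into those of another. Two such conversions yield the scalar product.
They also yield the multiple actions of the modified operators.
\end{abstract}

\section{Introduction}

A non-diagonal twist of the boundary conditions breaks the conservation of the total spin $S^z$ in the XXX chain.
The modified algebraic Bethe ansatz (MABA) \cite{BP15,BSVa} treats such chains by replacing the monodromy matrix $T(u)$
of the algebraic Bethe ansatz (ABA) \cite{FST,KBI} with $AT(u)B$, where $A$ and $B$ are numerical matrices.
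The entries $\nu_{ij}(u)$ of the new matrix obey the old commutation relations, and the states are created by $\nu_{12}$.

To compute form factors and correlation functions one needs the scalar products of these states. In the ABA the scalar product of two
arbitrary Bethe vectors is a sum over partitions \cite{Kor82}, with two Izergin determinants \cite{Ize87} in each term.
Belliard, Slavnov and Vallet found the MABA counterpart of this sum \cite[Theorem~6.1]{BSV}. Their proof obtains the multiple actions of
$\nu_{11}$ and $\nu_{22}$ by induction, then the multiple action of $\nu_{21}$ by a double induction, and finally inserts
a vacuum average taken from \cite{BS18}. It relies on two summation formulas for modified Izergin determinants.
The later papers \cite{BS19,BS21} quote the result from \cite{BSV}, and we know of no other proof.

We prove the same theorem as follows. Up to constant factors, $t_{12}$, $\nu_{12}$ and $\nu_{21}$ are all upper right entries of
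triangular twists of $T(u)$. These twists preserve the highest weight vector, and one formula converts
the Bethe vectors of any of them into those of any other. We use it twice:
\[
\nu_{12}\ \longrightarrow\ \nu_{21}\ \longrightarrow\ t_{12}.
\]
After the first conversion, the action of $\nu_{21}$ merely adjoins new Bethe parameters. After the second, the dual highest weight
vector kills every term that still contains an operator. What remains is the required sum, with its determinants expanded in principal minors.
We never commute $\nu_{21}$ with $\nu_{12}$, and we need no summation formula for the determinants.

The closest earlier result is \cite[Proposition~3]{BS18}. It is the case $p=q=0$, $\tau=-\sigma$ of our conversion formula \eqref{conv},
and is proved there from the actions of all four entries of $T(u)$. The two-term formula \eqref{bin1}, from which we deduce \eqref{conv},
can be viewed as the Izergin--Korepin decomposition of a Bethe vector in a composite model \cite{IK84}, with a numerical matrix as one of the two parts.
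That $\nu_{21}$ can serve as a creation operator is remarked in \cite[section~4]{BSVa}. The expansion of the determinant and the device of
enlarging a sum over partitions by vanishing terms are taken from \cite{BSV}. Our contribution is to convert between two arbitrary twists and
to pass through $\nu_{21}$. Apart from the Cauchy determinant, everything we use is proved below.

Sections~\ref{S-basic} and~\ref{S-not} fix the setting and the notation. The conversion formula is proved in section~\ref{S-conv}
and applied twice in section~\ref{S-act}. The scalar product is read off in section~\ref{S-SP}. Two known auxiliary formulas are derived in the appendices.

\section{Basic notions}\label{S-basic}

Fix $c\ne0$ and let $R(u)=\frac uc I+P$, where $I$ and $P$ are the identity and the permutation on $\mathbb C^2\otimes\mathbb C^2$.
A monodromy matrix is a $2\times2$ matrix $T(u)=(t_{ij}(u))$ of operators on a space $\mathcal H$ such that
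\begin{equation}\label{RTT}
R_{ab}(u-v)T_a(u)T_b(v)=T_b(v)T_a(u)R_{ab}(u-v).
\end{equation}
The $R$-matrix commutes with $A\otimes A$ for every numerical $2\times2$ matrix $A$. Hence $AT(u)B$ is again a monodromy matrix
for any numerical $A$ and $B$.

Let $\rvec\in\mathcal H$ be a highest weight vector,
\begin{equation}\label{HW}
t_{ii}(u)\rvec=\lambda_i(u)\rvec,\qquad t_{21}(u)\rvec=0,
\end{equation}
and let $\lvec$ be its dual,
\begin{equation}\label{dHW}
\lvec t_{ii}(u)=\lambda_i(u)\lvec,\qquad \lvec t_{12}(u)=0,\qquad \langle0|0\rangle=1.
\end{equation}
The functions $\lambda_1$, $\lambda_2$ are arbitrary, and $\mathcal H$ may have infinite dimension.

\section{Notation and modified Izergin determinant}\label{S-not}

Following \cite{BSV}, we put
\begin{equation}
g(u,v)=\frac{c}{u-v},\qquad f(u,v)=\frac{u-v+c}{u-v},\qquad h(u,v)=\frac{u-v+c}{c}.
\end{equation}
Thus $f=1+g$, and changing the sign of $c$ interchanges the arguments of each function. We will also need
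\begin{equation}\label{shift}
f(u,w+c)=\frac1{f(w,u)},\qquad f(w-c,u)=\frac1{f(u,w)},
\end{equation}
where both left hand sides vanish at $w=u$.

A bar marks a finite set of parameters, $\{\bu,\bv\}$ is a union, and $\bu\pm c$ is the shifted set.
A set in the argument of $f$, of $\lambda_i$, or of a commuting family of operators stands for the product over that set. For instance,
$f(\bu,\bv)=\prod_{u\in\bu}\prod_{v\in\bv}f(u,v)$. Empty products, empty determinants and $0^0$ equal $1$.
A sum over $\bw\Rightarrow\{\bw_\so,\bw_\st,\dots\}$ runs over all partitions of $\bw$ into disjoint labelled subsets, which may be empty.
The letter $l$ denotes the cardinality of the subset with the same subscript. For three subsets we abbreviate
\begin{equation}
\Phi(\bw_1,\bw_2,\bw_3)=f(\bw_1,\bw_2)f(\bw_1,\bw_3)f(\bw_2,\bw_3).
\end{equation}
No two Bethe parameters differ by $0$ or $\pm c$, so that every term below is defined. At the excluded values the sums have to be read as limits.

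\begin{Def}[\cite{BSV}]
For $\bu=\{u_1,\dots,u_n\}$, $\bv=\{v_1,\dots,v_m\}$ and $z\in\mathbb C$, the modified Izergin determinant and its conjugate are
\begin{equation}\label{Kdef}
K^{(z)}_{n,m}(\bu|\bv)=\det_m\left(-z\delta_{jk}+\frac{f(\bu,v_j)f(v_j,\bv\setminus v_j)}{h(v_j,v_k)}\right),\qquad
\oK^{(z)}_{n,m}(\bu|\bv)=K^{(z)}_{n,m}(\bu|\bv)\Big|_{c\to-c}.
\end{equation}
\end{Def}

The only property of these determinants that we use is their expansion in principal minors (appendix~\ref{A-det}):
\begin{equation}\label{Kexp}
\begin{aligned}
K^{(z)}_{n,m}(\bu|\bv)&=\sum_{\bv\Rightarrow\{\bv_\so,\bv_\st\}}(-z)^{l_\st}f(\bu,\bv_\so)f(\bv_\so,\bv_\st),\\
\oK^{(z)}_{n,m}(\bu|\bv)&=\sum_{\bv\Rightarrow\{\bv_\so,\bv_\st\}}(-z)^{l_\so}f(\bv_\st,\bu)f(\bv_\so,\bv_\st).
\end{aligned}
\end{equation}

\section{Multiple actions on the highest weight vector}\label{S-conv}

For $p,q\in\mathbb C$ consider the triangular twist
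\begin{equation}\label{Tpq}
T^{p,q}(u)=\begin{pmatrix}1&p\\0&1\end{pmatrix}T(u)\begin{pmatrix}1&q\\0&1\end{pmatrix}
=\begin{pmatrix}t_{11}(u)+p\,t_{21}(u)&b_{p,q}(u)\\ t_{21}(u)&t_{22}(u)+q\,t_{21}(u)\end{pmatrix},
\end{equation}
whose creation operator is
\begin{equation}\label{bpq}
b_{p,q}(u)=(1,p)\,T(u)\binom q1=t_{12}(u)+p\,t_{22}(u)+q\,t_{11}(u)+pq\,t_{21}(u).
\end{equation}
Each $T^{p,q}$ satisfies \eqref{RTT}, so the operators $b_{p,q}(u)$ with fixed $p,q$ commute.
By \eqref{Tpq}, it also satisfies \eqref{HW} with the same vector $\rvec$ and the same functions $\lambda_i$.

\begin{prop}\label{P-conv}
For all $p,q,\sigma,\tau\in\mathbb C$,
\begin{equation}\label{conv}
b_{p+\sigma,q+\tau}(\bw)\rvec=\sum_{\bw\Rightarrow\{\bw_1,\bw_2,\bw_3\}}
\sigma^{l_1}\tau^{l_3}\lambda_2(\bw_1)\lambda_1(\bw_3)\,\Phi(\bw_1,\bw_2,\bw_3)\,b_{p,q}(\bw_2)\rvec.
\end{equation}
\end{prop}

\begin{proof}
We begin with $b_{0,\tau}=t_{12}+\tau t_{11}$ and prove by induction on $\#\bw$ the binomial formula
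\begin{equation}\label{bin1}
b_{0,\tau}(\bw)\rvec=\sum_{\bw\Rightarrow\{\bw_\so,\bw_\st\}}f(\bw_\so,\bw_\st)\;\tau^{l_\st}\lambda_1(\bw_\st)\,t_{12}(\bw_\so)\rvec.
\end{equation}
It is trivial for the empty set. Let $\bw=\{u,\bv\}$, and apply $t_{12}(u)+\tau t_{11}(u)$ to the expansion of $b_{0,\tau}(\bv)\rvec$
over $\bv\Rightarrow\{\bv_\so,\bv_\st\}$. The action of $t_{11}$ is given by the basic formula of the ABA (appendix~\ref{A-com}):
\begin{equation}\label{ABA}
t_{11}(u)t_{12}(\bv_\so)\rvec=\lambda_1(u)f(\bv_\so,u)\,t_{12}(\bv_\so)\rvec
+\sum_{x\in\bv_\so}\lambda_1(x)g(u,x)f(\bv_\so\setminus x,x)\,t_{12}(\{u,\bv_\so\setminus x\})\rvec.
\end{equation}
We collect the coefficients of $\tau^{l_\st}\lambda_1(\bw_\st)t_{12}(\bw_\so)\rvec$.

If $u\in\bw_\st$, only the first term of \eqref{ABA} contributes. It gives
$f(\bw_\so,\bw_\st\setminus u)f(\bw_\so,u)=f(\bw_\so,\bw_\st)$.

If $\bw_\so=\{u,\by\}$, the operator $t_{12}(u)$ contributes $f(\by,\bw_\st)$. The sum in \eqref{ABA} contributes one term for each
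$x\in\bw_\st$, coming from $\bv_\so=\{\by,x\}$ and $\bv_\st=\bw_\st\setminus x$. The total is
\[
f(\by,\bw_\st)\Bigl(1+\sum_{x\in\bw_\st}g(u,x)f(x,\bw_\st\setminus x)\Bigr)=f(\bw_\so,\bw_\st),
\]
because the bracket is the partial fraction expansion of $f(u,\bw_\st)$ in $u$. This proves \eqref{bin1}.

The exchange relation of $t_{22}$ with $t_{12}$ is that of $t_{11}$ with $c$ replaced by $-c$, see \eqref{exch}.
The same argument therefore gives
\begin{equation}\label{bin2}
b_{\sigma,0}(\bw)\rvec=\sum_{\bw\Rightarrow\{\bw_\so,\bw_\st\}}f(\bw_\so,\bw_\st)\;\sigma^{l_\so}\lambda_2(\bw_\so)\,t_{12}(\bw_\st)\rvec.
\end{equation}
Both formulas rest only on \eqref{RTT} and \eqref{HW}, so they hold with any triangular twist in place of $T$.
Moreover, $(T^{p,q})^{\sigma,\tau}=T^{p+\sigma,q+\tau}$. Applying \eqref{bin2} to $T^{p,q+\tau}$ and then \eqref{bin1} to $T^{p,q}$, we obtain \eqref{conv}.
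\end{proof}

\section{Multiple actions of modified operators}\label{S-act}

The modified operators of \cite{BSV} are the entries of $AT(u)B=(\nu_{ij}(u))$, where
\begin{equation}\label{AB}
A=\sqrt\mu\begin{pmatrix}1&\frac{\rho_2}{\kappa^-}\\ \frac{\rho_1}{\kappa^+}&1\end{pmatrix},\qquad
B=\sqrt\mu\begin{pmatrix}1&\frac{\rho_1}{\kappa^-}\\ \frac{\rho_2}{\kappa^+}&1\end{pmatrix},\qquad
\mu=\frac1{1-\frac{\rho_1\rho_2}{\kappa^+\kappa^-}}.
\end{equation}
The twist parameters are generic in \cite{BSV}. It suffices here that $\rho_i$ and $\kappa^\pm$ be non-zero and that $\rho_1\rho_2\ne\kappa^+\kappa^-$.
Put $\beta_i=\rho_i/\kappa^+$ and
\begin{equation}\label{p0}
p_0=\frac1{\beta_1},\qquad q_0=\frac1{\beta_2},\qquad \sigma_0=-\frac1{\mu\beta_1},\qquad \tau_0=-\frac1{\mu\beta_2}.
\end{equation}
Then $\rho_2/\kappa^-=p_0+\sigma_0$ and $\rho_1/\kappa^-=q_0+\tau_0$. Comparing the rows of $A$ and the columns of $B$ with \eqref{bpq}, we find
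\begin{equation}\label{nub}
\begin{aligned}
\nu_{11}&=\mu\beta_2\,b_{p_0+\sigma_0,\,q_0},&\qquad \nu_{12}&=\mu\,b_{p_0+\sigma_0,\,q_0+\tau_0},\\
\nu_{21}&=\mu\beta_1\beta_2\,b_{p_0,\,q_0},&\qquad \nu_{22}&=\mu\beta_1\,b_{p_0,\,q_0+\tau_0}.
\end{aligned}
\end{equation}
It is thus enough to let one member of the family \eqref{bpq} act on the Bethe vectors of another.

\subsection{Multiple action of the operator $b_{p,q}$}

\begin{prop}\label{P-act}
Let $\#\bu=n$ and $\bw=\{\bu,\bv\}$. For all $p,q,\sigma,\tau,z_1,z_2\in\mathbb C$,
\begin{multline}\label{act}
b_{p,q}(\bu)\,b_{p+\sigma,q+\tau}(\bv)\rvec=\sum_{\bw\Rightarrow\{\bw_\so,\bw_\st,\bw_\sth\}}
\sigma^{l_\so}\tau^{l_\st}\lambda_2(\bw_\so)\lambda_1(\bw_\st)\,\Phi(\bw_\so,\bw_\sth,\bw_\st)\\
\times K^{(z_1)}_{n,l_\so}(\bu|\bw_\so+c)\,\oK^{(z_2)}_{n,l_\st}(\bu|\bw_\st-c)\;b_{p+z_1\sigma,\,q+z_2\tau}(\bw_\sth)\rvec.
\end{multline}
\end{prop}

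\begin{proof}
Denote the left hand side by $\Psi$. Expand $b_{p+\sigma,q+\tau}(\bv)\rvec$ by \eqref{conv} over the partitions $\bv\Rightarrow\{\bw_1,\bv_0,\bw_5\}$.
Multiplication by $b_{p,q}(\bu)$ replaces $b_{p,q}(\bv_0)$ with $b_{p,q}(\bw_0)$, where $\bw_0=\{\bu,\bv_0\}$. By \eqref{shift},
\[
\Phi(\bw_1,\bv_0,\bw_5)=f(\bu,\bw_1+c)f(\bw_5-c,\bu)\,\Phi(\bw_1,\bw_0,\bw_5).
\]
The product $f(\bu,\bw_1+c)f(\bw_5-c,\bu)$ vanishes whenever $\bw_1$ or $\bw_5$ meets $\bu$. We may therefore drop the condition $\bu\subset\bw_0$
and sum over all partitions of $\bw$:
\begin{equation}\label{step1}
\Psi=\sum_{\bw\Rightarrow\{\bw_1,\bw_0,\bw_5\}}\sigma^{l_1}\tau^{l_5}\lambda_2(\bw_1)\lambda_1(\bw_5)
f(\bu,\bw_1+c)f(\bw_5-c,\bu)\,\Phi(\bw_1,\bw_0,\bw_5)\,b_{p,q}(\bw_0)\rvec.
\end{equation}
Next put $p'=p+z_1\sigma$, $q'=q+z_2\tau$, and use \eqref{conv} again:
\begin{equation}\label{step2}
b_{p,q}(\bw_0)\rvec=\sum_{\bw_0\Rightarrow\{\bw_2,\bw_3,\bw_4\}}(-z_1\sigma)^{l_2}(-z_2\tau)^{l_4}\lambda_2(\bw_2)\lambda_1(\bw_4)\,
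\Phi(\bw_2,\bw_3,\bw_4)\,b_{p',q'}(\bw_3)\rvec.
\end{equation}
Substitute \eqref{step2} into \eqref{step1} and group the five subsets as $\bw_\so=\{\bw_1,\bw_2\}$, $\bw_\sth=\bw_3$, $\bw_\st=\{\bw_4,\bw_5\}$. We have
\[
\Phi(\bw_1,\bw_0,\bw_5)\Phi(\bw_2,\bw_3,\bw_4)=\prod_{1\le i<j\le5}f(\bw_i,\bw_j)
=\Phi(\bw_\so,\bw_\sth,\bw_\st)f(\bw_1,\bw_2)f(\bw_4,\bw_5).
\]
Hence the coefficient of $\sigma^{l_\so}\tau^{l_\st}\lambda_2(\bw_\so)\lambda_1(\bw_\st)\Phi(\bw_\so,\bw_\sth,\bw_\st)\,b_{p',q'}(\bw_\sth)\rvec$ is
\[
\Bigl(\sum_{\bw_\so\Rightarrow\{\bw_1,\bw_2\}}(-z_1)^{l_2}f(\bu,\bw_1+c)f(\bw_1,\bw_2)\Bigr)
\Bigl(\sum_{\bw_\st\Rightarrow\{\bw_4,\bw_5\}}(-z_2)^{l_4}f(\bw_5-c,\bu)f(\bw_4,\bw_5)\Bigr).
\]
By \eqref{Kexp}, these two sums are the two determinants in \eqref{act}.
\end{proof}

\subsection{Multiple actions of the operators $\nu_{ij}$}

The parameters $z_1$, $z_2$ select the creation operator in which the answer is written. The choice $z_1=z_2=1$ recovers
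\cite[Propositions~5.1 and~5.2]{BSV}. We record this by-product, although the scalar product does not need it.

\begin{cor}
Let $\#\bu=n$ and $\bw=\{\bu,\bv\}$. Then
\begin{align*}
\nu_{11}(\bu)\nu_{12}(\bv)\rvec&=\beta_2^n\sum_{\bw\Rightarrow\{\bw_\so,\bw_\st\}}(-\beta_2)^{-l_\so}\lambda_1(\bw_\so)
\oK^{(1)}_{n,l_\so}(\bu|\bw_\so-c)f(\bw_\st,\bw_\so)\,\nu_{12}(\bw_\st)\rvec,\\
\nu_{22}(\bu)\nu_{12}(\bv)\rvec&=\beta_1^n\sum_{\bw\Rightarrow\{\bw_\so,\bw_\st\}}(-\beta_1)^{-l_\so}\lambda_2(\bw_\so)
K^{(1)}_{n,l_\so}(\bu|\bw_\so+c)f(\bw_\so,\bw_\st)\,\nu_{12}(\bw_\st)\rvec,\\
\nu_{21}(\bu)\nu_{12}(\bv)\rvec&=\sum_{\bw\Rightarrow\{\bw_\so,\bw_\st,\bw_\sth\}}(-\beta_1)^{n-l_\so}(-\beta_2)^{n-l_\st}
\lambda_2(\bw_\so)\lambda_1(\bw_\st)\,\Phi(\bw_\so,\bw_\sth,\bw_\st)\\
&\hspace{30mm}\times K^{(1)}_{n,l_\so}(\bu|\bw_\so+c)\,\oK^{(1)}_{n,l_\st}(\bu|\bw_\st-c)\,\nu_{12}(\bw_\sth)\rvec.
\end{align*}
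\end{cor}

\begin{proof}
In \eqref{act} take $z_1=z_2=1$ and $(p,q;\sigma,\tau)$ equal to $(p_0+\sigma_0,q_0;0,\tau_0)$, $(p_0,q_0+\tau_0;\sigma_0,0)$ and
$(p_0,q_0;\sigma_0,\tau_0)$ respectively. A zero value of $\sigma$ or $\tau$ forces the corresponding subset to be empty.
After the substitution of \eqref{p0} and \eqref{nub}, the powers of $\mu$ cancel.
\end{proof}

\section{Modified scalar product}\label{S-SP}

For the scalar product we choose $z_1$, $z_2$ so that the answer is written in terms of $t_{12}$.

\begin{thm}[{\cite[Theorem~6.1]{BSV}}]\label{T-main}
Let $\#\bu=n$ and $\#\bv=m$ be arbitrary, and let $\bw=\{\bu,\bv\}$. Then
\begin{multline}\label{SP}
\lvec\nu_{21}(\bu)\nu_{12}(\bv)\rvec=\sum_{\bw\Rightarrow\{\bw_\so,\bw_\st\}}(-\beta_1)^{n-l_\so}(-\beta_2)^{n-l_\st}
\lambda_2(\bw_\so)\lambda_1(\bw_\st)f(\bw_\so,\bw_\st)\\
\times K^{(\mu)}_{n,l_\so}(\bu|\bw_\so+c)\,\oK^{(\mu)}_{n,l_\st}(\bu|\bw_\st-c),
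\end{multline}
where the subsets may have any cardinalities $l_\so$ and $l_\st$.
\end{thm}

\begin{proof}
By \eqref{nub}, the left hand side equals
\[
\mu^{n+m}(\beta_1\beta_2)^n\,\lvec b_{p_0,q_0}(\bu)\,b_{p_0+\sigma_0,q_0+\tau_0}(\bv)\rvec.
\]
Apply \eqref{act} with $z_1=z_2=\mu$. Since $p_0+\mu\sigma_0=q_0+\mu\tau_0=0$, the operator on the right hand side of \eqref{act} is $b_{0,0}=t_{12}$.
By \eqref{dHW}, only the terms with $\bw_\sth=\emptyset$ survive. For these terms $\Phi(\bw_\so,\emptyset,\bw_\st)=f(\bw_\so,\bw_\st)$ and $l_\so+l_\st=n+m$, so that
\[
\mu^{n+m}(\beta_1\beta_2)^n\sigma_0^{l_\so}\tau_0^{l_\st}=(-\beta_1)^{n-l_\so}(-\beta_2)^{n-l_\st}.
\]
This gives \eqref{SP}.
\end{proof}

\begin{rmk}
The proof uses the twist only through \eqref{p0} and \eqref{nub}, where $\beta_1,\beta_2,\mu$ may be any non-zero numbers. In particular it covers $\mu=1$,
for which $\nu_{12}=t_{12}$ and $\nu_{21}=t_{21}+\beta_1t_{11}+\beta_2t_{22}+\beta_1\beta_2t_{12}$. For $m=n$, the part of \eqref{SP} independent of
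$\beta_1,\beta_2$ is then the sum formula for $\lvec t_{21}(\bu)t_{12}(\bv)\rvec$ in the usual ABA.
\end{rmk}

\begin{rmk}
The two twists need not be related. If $p\ne p'$ and $q\ne q'$, the same argument computes $\lvec b_{p,q}(\bu)b_{p',q'}(\bv)\rvec$.
One takes $\sigma=p'-p$, $\tau=q'-q$, $z_1=p/(p-p')$ and $z_2=q/(q-q')$ in \eqref{act}, and keeps the terms with $\bw_\sth=\emptyset$.
\end{rmk}

\section*{Conclusion}

The scalar product of modified Bethe vectors follows from the binomial formula \eqref{bin1}, its mirror image \eqref{bin2}, and a regrouping of terms.
This accounts for the shape of the result. Each of the two conversions removes one subset weighted by $\lambda_2$ and one weighted by $\lambda_1$, and each
modified Izergin determinant is the sum over the ways of sharing a set between the two conversions. The parameter of the determinant is $1$ if
the second conversion returns to $\nu_{12}$, and $\mu$ if it ends at $t_{12}$.

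The argument depends on the invariance of the $R$-matrix under triangular twists, so it does not apply as it stands to the XXZ chain.
This invariance persists for the rational $R$-matrices of higher rank, where it would be natural to look for an analog of \eqref{conv}.

\appendix

\section{Expansion of the modified Izergin determinant}\label{A-det}

Formulas \eqref{Kexp} and their derivation are from \cite[Proposition~A.4]{BSV}. For any matrix $M$ indexed by $\bv$, the determinant
$\det(M-z)$ is the sum over $\bv\Rightarrow\{\bv_\so,\bv_\st\}$ of $(-z)^{l_\st}$ times the principal minor of $M$ on $\bv_\so$.
For the matrix in \eqref{Kdef}, this minor is
\[
f(\bu,\bv_\so)\prod_{x\in\bv_\so}f(x,\bv\setminus x)\;\det_{x,y\in\bv_\so}\frac{c}{x-y+c}.
\]
The Cauchy determinant here equals $\prod_{x\in\bv_\so}f(x,\bv_\so\setminus x)^{-1}$, so the minor is $f(\bu,\bv_\so)f(\bv_\so,\bv_\st)$.
This is the first line of \eqref{Kexp}. The second follows on replacing $c$ by $-c$ and interchanging the labels of the subsets.

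\section{Commutation relations}\label{A-com}

In components, \eqref{RTT} reads
\[
[t_{ij}(u),t_{kl}(v)]=g(u,v)\bigl(t_{kj}(v)t_{il}(u)-t_{kj}(u)t_{il}(v)\bigr).
\]
Its special cases include $[t_{ij}(u),t_{ij}(v)]=0$ and
\begin{equation}\label{exch}
\begin{aligned}
t_{11}(u)t_{12}(v)&=f(v,u)t_{12}(v)t_{11}(u)+g(u,v)t_{12}(u)t_{11}(v),\\
t_{22}(u)t_{12}(v)&=f(u,v)t_{12}(v)t_{22}(u)+g(v,u)t_{12}(u)t_{22}(v).
\end{aligned}
\end{equation}
Formula \eqref{ABA} is classical \cite{FST,KBI}, and follows by induction on $\#\bv_\so$. For the empty set it is \eqref{HW}.
To adjoin a parameter $y$, use the first line of \eqref{exch} in $t_{11}(u)t_{12}(y)t_{12}(\bv_\so)\rvec$, and apply the induction hypothesis to
both resulting terms. The terms with $\lambda_1(u)$ and $\lambda_1(y)$ appear with the required coefficients. For $x\in\bv_\so$, the coefficient of
$\lambda_1(x)f(\bv_\so\setminus x,x)\,t_{12}(\{u,y,\bv_\so\setminus x\})\rvec$ is
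\[
f(y,u)g(u,x)+g(u,y)g(y,x)=g(u,x)f(y,x),
\]
which is again the required one.

\end{document}
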